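# Exact Information Limits for Rectangular Spiked Matrices in Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting mutual information between a rank-one rectangular matrix and its observation in orthogonally invariant noise. Both singular vectors have general bounded priors, and the aspect ratio and signal strength are arbitrary. The answer is a minimum over two scalars. It depends on the noise only through transforms of its singular value distribution, the ones ScreeNOT uses to select a threshold, now evaluated inside the bulk. We also obtain the minimum mean squared error under vanishing side information, which bounds the error of every estimator from below. The results cover trace ensembles and correlated Gaussian noise whose covariance eigenvectors are unknown. These limits were previously predicted by the non-rigorous replica method.

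## 1. Introduction

A practitioner who suspects a low-rank signal in a data matrix usually computes the SVD and keeps the leading components. Often she knows more: the loadings are sparse, or the scores are class labels. She also rarely knows that the noise is white. Consider the basic model
$$Y=\frac{\theta}{\sqrt{np}}\,uv^\top+Z\in\mathbb R^{n\times p},\tag{1.1}$$
where the entries of $u$ and $v$ follow known priors and $Z$ is correlated noise. How much can *any* procedure learn about $u$ and $v$?

For white noise the answer is a theorem [4, 5]. There are also results for Gaussian noise with known row and column covariances [13]. For orthogonally invariant noise, the information limits have only been predicted:

- Replica predictions for symmetric matrices appear in [6, 7], and a message passing algorithm with matching fixed points in [8].
- For the rectangular model (1.1), Chen, Liu and Ma [9] analyze an algorithm.
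- Chen, Skerk, Barbier, Camilli, Ma and Zhang [10] give replica predictions for the mutual information and minimum mean squared error (MMSE) of (1.1).

We know of no published proof. Nearby rigorous results concern regression at high temperature [11] and spin systems without a planted signal [12].

A related result is ScreeNOT, by Donoho, Gavish and Romanov [1]. Building on [2], they showed that optimal thresholding needs no model for the noise correlations. Two transforms $\varphi,\tilde\varphi$ of the singular value distribution suffice, and a low-rank signal does not disturb that distribution. We show that the same transforms govern the limits of all procedures.

**Underlying analysis.** ScreeNOT evaluates $\varphi,\tilde\varphi$ to the right of the bulk, where they describe outliers. Inside the bulk they give the $2\times2$ covariance of the projections of $(u,v)$ on a pair of empirical singular vectors. We replace these projections by Gaussian variables with that covariance, and prove that the information changes by $o(n)$. We solve the resulting model by changing the prior of one coordinate at a time, first in $v$ and then in $u$. Treating the sides in turn avoids the nonconvexity of the two-sided problem.

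**Contributions.** Theorem 1 gives the mutual information and Theorem 2 the estimation errors. Both require one regularity condition on the noise, which Proposition 1 verifies for two broad classes.

Several ingredients come from earlier work:

- The covariances of the projections are computed in [9].
- One-at-a-time comparisons follow the cavity method, as in [14]. The additive shape of the formula is anticipated in [15].
- The use of concavity to select the solution of a Hamilton–Jacobi equation is due to Mourrat and coauthors [16].
- We use the single-crossing property of [17], the continuity argument of [18], and a logarithmic Sobolev bound on information in the spirit of [19].

Two limitations should be stated. With no side information at all, we determine the mutual information exactly but prove only the lower bound on the MMSE. Also, our formula is derived directly, and we have not reduced the replica potential of [10] to it algebraically.

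**Outline.** Section 2 describes the formula. Section 3 gives the assumptions and the random matrix background. Section 4 states the results and Section 5 proves them.

## 2. The formula: user-level description

### 2.1 Inputs

The inputs are the shape $\gamma=\lim p/n\le1$, the strength $\theta$, the priors $\pi_1,\pi_2$ of the entries of $u,v$, and the limiting singular value distribution $\mu$. This distribution is the same for $Y$ and $Z$. We also allow side information of strength $h=(h_1,h_2)\ge0$, namely
$$b=(\sqrt{h_1}\,u,\ \sqrt{h_2}\,v)+N(0,I_{n+p}).$$
The plain model is $h=0$.

### 2.2 Internals

Terms carrying a factor $1-\gamma$ are omitted when $\gamma=1$.

**Step 1.** Form the transforms
$$\varphi(z)=\int\frac{z\,d\mu(s)}{z^2-s^2},\qquad \tilde\varphi(z)=\gamma\varphi(z)+\frac{1-\gamma}{z}.$$
On the support of $\mu$, take boundary values from the upper half-plane. Put $\beta=\operatorname{Re}(\gamma\varphi+\tilde\varphi)$.

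**Step 2.** Put
$$\Phi(s)=\begin{pmatrix}1+\theta^2\gamma|\varphi|^2&-\theta\beta/\sqrt\gamma\\-\theta\beta/\sqrt\gamma&1+\theta^2|\tilde\varphi|^2/\gamma\end{pmatrix},\qquad \Phi_0=1+\theta^2(1-\gamma)\int s^{-2}d\mu .$$
Then $\det\Phi=|1-\theta^2\varphi\tilde\varphi|^2$. Outside the bulk, the zeros of this expression are the outlier locations used in [1].

**Step 3.** For $g=(g_1,g_2)\ge0$, identified with a diagonal matrix, put
$$\Lambda(g)=\frac\gamma2\int\log\det(\Phi+g)\,d\mu+\frac{1-\gamma}2\log(\Phi_0+g_1).$$

**Step 4.** Let $I_\pi(r)$ and $\operatorname{mmse}_\pi(r)$ be the mutual information and MMSE for observing $\sqrt r\,X+N(0,1)$ with $X\sim\pi$. Put
$$A_\pi(g)=\sup_{r\ge0}\Big\{I_\pi(r)-\tfrac12\log(1+r+g)\Big\}.$$

**Step 5.** Compute
$$\mathcal I(h)=\inf_{g\ge0}\Big\{\Lambda(g+h)+A_{\pi_1}(g_1)+\gamma A_{\pi_2}(g_2)\Big\}.\tag{2.1}$$

Infinite coordinates are allowed in a minimizer. To define the objective there, write it as
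$$\Big[\Lambda(g+h)-\tfrac12\log(1+g_1)-\tfrac\gamma2\log(1+g_2)\Big]+B_{\pi_1}(g_1)+\gamma B_{\pi_2}(g_2),\tag{2.2}$$
where $B_\pi(g)=\sup_r\{I_\pi(r)-\frac12\log(1+\frac r{1+g})\}$. The bracket extends continuously to $[0,\infty]^2$. The function $B_\pi$ is increasing and lower semicontinuous on $[0,\infty]$. So the minimum over $[0,\infty]^2$ is attained and equals (2.1).

### 2.3 Outputs

The information per row is $\mathcal I(h)$. The errors for $u$ and $v$ are the values at $g+h$, with $g$ a minimizer, of
$$E_1(g)=\gamma\int[(\Phi+g)^{-1}]_{11}\,d\mu+\frac{1-\gamma}{\Phi_0+g_1},\qquad E_2(g)=\int[(\Phi+g)^{-1}]_{22}\,d\mu .$$

### 2.4 A stylized example

Take $h=0$. At an interior optimum, stationarity reads $E_j=(1+r_j+g_j)^{-1}=\operatorname{mmse}_{\pi_j}(r_j)$. For white noise of variance $1/n$, the bulk has $\gamma|\varphi|^2=|\tilde\varphi|^2=1$ and $\beta(s)=s$. The Marčenko–Pastur equation then gives
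$$r_1=\theta^2(1-E_2),\qquad r_2=\theta^2(1-E_1)/\gamma .$$
These are the known equations of [4].

## 3. Setup and background from random matrix theory

Write $x=(u,v)$, and $\bar u=u/|u|$ (any fixed unit vector if $u=0$). We assume the following.

1. **Shape.** $p/n\to\gamma\in(0,1]$, with $p=n$ if $\gamma=1$.
2. **Signal.** The entries of $u$ and $v$ are independent, with laws $\pi_1$ and $\pi_2$. These laws are compactly supported, have second moment one, and are not point masses.
3. **Noise.** $Z$ is independent of $x$, and its law is invariant under left and right orthogonal multiplication. Its singular value distribution converges in probability to a compactly supported $\mu$, whose even extension has a Hölder density. Every moment of $\|Z\|$ is bounded in $n$. If $\gamma<1$, the least singular value of $Z$ exceeds a positive constant with probability tending to one.
4. **Regularity.** $Z$ has a positive $C^1$ density $f$, whose score $\rho=-n^{-1}\nabla\log f$ satisfies
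$$\limsup_n\ p^{-1}\mathbb E\|\rho(Z)\|_F^2\le\mathcal F:=\int\beta^2\,d\mu .$$

The constant $\mathcal F$ is a rectangular version of Voiculescu's free Fisher information [24]. Assumption 4 says that the microscopic arrangement of the noise singular values contributes no additional Fisher information. By Assumption 3, $\varphi$ is continuous up to the real axis, and $\Phi$ is bounded on the support of $\mu$.

Let $Y$ have a full SVD with orthogonal factors $L,R$ and singular values $y_i$, where the signs and the null basis are chosen at random. Put $\xi=\sqrt n\,L^\top\bar u$ and $\eta=\sqrt p\,R^\top\bar v$. The next lemma is essentially contained in [2, 9].

**Lemma 1.** *The matrix-valued measure $p^{-1}\sum_{i\le p}(\xi_i,\eta_i)^\top(\xi_i,\eta_i)\,\delta_{y_i}$ converges weakly in probability to a measure $\nu$. Near $\mu$-almost every point, $d\nu=\Phi^{-1}d\mu$. If $\gamma<1$, then $(n-p)^{-1}\sum_{i>p}\xi_i^2\to1/\Phi_0$ in probability.*

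*Proof.* Compress the resolvent of the symmetric dilation of $Z$ to the vectors $(\bar u,0)$ and $(0,\bar v)$. By Haar concentration, the result converges to $\mathsf G_0=\operatorname{diag}(\tilde\varphi,\varphi)$. By the Woodbury identity, the corresponding limit for $Y$ is
$$\mathsf G=\mathsf G_0T,\qquad T^{-1}=\begin{pmatrix}1&-\theta\varphi\\-\theta\tilde\varphi&1\end{pmatrix},\qquad \operatorname{Im}\mathsf G=T^*(\operatorname{Im}\mathsf G_0)T .$$
Let $\Gamma=\operatorname{diag}(\sqrt\gamma,1)$. Where $1-\theta^2\varphi\tilde\varphi\ne0$, which is almost everywhere, Stieltjes inversion gives $\Gamma\,d\nu\,\Gamma=T^*\Gamma^2T\,d\mu$. Direct multiplication gives $(\Gamma T^{-1}\Gamma^{-1})(\Gamma T^{-1}\Gamma^{-1})^*=\Phi$.

If $\gamma=1$, then $\mathsf G$ is bounded on the imaginary axis, so there is no atom at zero. If $\gamma<1$, let $\Pi$ project on the range of $Z$. Then
$$Y^\top Y\succeq Z^\top(I-\bar u\bar u^\top)Z\succeq(1-|\Pi\bar u|^2)Z^\top Z,\qquad|\Pi\bar u|^2\to\gamma .$$
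So the $y_i$ stay away from zero. The weight of $\bar u$ on the null space therefore tends to the residue of $\mathsf G_{11}$ at zero, which is $(1-\gamma)/\Phi_0$. ∎

The proof uses only invariance and the convergence $\theta_n:=\theta|u||v|/\sqrt{np}\to\theta$. It also applies when $\bar u,\bar v$ are uniformly distributed.

## 4. Results

**Theorem 1.** *Under Assumptions 1–4, for every $\theta\ge0$ and $h\ge0$,*
$$\lim_{n\to\infty}\frac1n I(u,v;\,Y,b)=\mathcal I(h).$$
*The lower bound on the limit inferior does not require Assumption 4.*

As a limit of concave functions, $\mathcal I$ is concave, and so it is differentiable almost everywhere.

**Theorem 2.** *Adopt Assumptions 1–4.*

1. *Let $\mathcal I$ be differentiable at $h\in(0,\infty)^2$. Let $g$ be any minimizer in (2.1), and put $E_j=E_j(g+h)$. Given $(Y,b)$, the per-entry MMSEs of $u$, $v$ and $uv^\top$ converge to*
$$E_1,\qquad E_2,\qquad 1-(1-E_1)(1-E_2).$$
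2. *Suppose the minimizer $g^*$ at $h=0$ is unique. As $h\to0$ through such points, these limits converge to the same expressions with $E_j=E_j(g^*)$. In particular, every estimator based on $Y$ alone obeys*
$$\liminf_n\frac{\mathbb E\|\hat X(Y)-uv^\top\|_F^2}{np}\ge1-\big(1-E_1(g^*)\big)\big(1-E_2(g^*)\big).$$

**Proposition 1.** *Given Assumptions 1 and 3, Assumption 4 holds in each of these cases.*

1. *Trace ensembles: $f\propto\exp\{-\frac n2\operatorname{tr}V(Z^\top Z)\}$, where $V\in C^2$ and $V',V''$ are polynomially bounded.*
2. *$Z=Z_0+\sigma W$, where $\sigma>0$ is fixed, $W$ has independent $N(0,1/n)$ entries, and $Z_0$ is any independent bi-orthogonally invariant matrix.*

The second case includes Gaussian noise with correlated columns, the main example of [1], when the covariance is bounded below and has Haar eigenvectors unknown to the observer. It also includes Gaussian noise with arbitrary correlations between entries, with covariance at least $\sigma^2I/n$, seen in unknown Haar bases.

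## 5. Proofs

### 5.1 Binning the scree plot

Partition the half-line into $K$ intervals $J_a$. Choose the cut points where $\mu$ has positive density and $\nu$ has no atom. Put
$$\Sigma_a=\nu(J_a)/\mu(J_a),\qquad \Phi_K(s)=\Sigma_a^{-1}\quad(s\in J_a).$$
Define $\Lambda_K$ as in Step 3, with $\Phi_K$ in place of $\Phi$. Put $\mathcal T_K=\gamma\int\operatorname{tr}\Phi_K\,d\mu+(1-\gamma)\Phi_0$.

**Lemma 2.** *As the partition is refined, $\sup_{g\ge0}|\Lambda_K(g)-\Lambda(g)|\to0$ and $\mathcal T_K\to\mathcal T:=1+\gamma+2\theta^2\mathcal F$.*

*Proof.* By Lemma 1, $\Phi_K\to\Phi$ almost everywhere, and the $\Phi_K$ are uniformly bounded. Let $d_K(s)$ be the least $d$ with $e^{-d}\Phi\preceq\Phi_K\preceq e^d\Phi$. Then $|\Lambda_K-\Lambda|\le\int d_K\,d\mu$. The functions $d_K$ are uniformly integrable, because $\Phi_K^{-1}$ and $\Phi^{-1}$ are bounded in $L^1(\mu)$. This proves the first claim.

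Closing the contour gives $\int_{\mathbb R}\varphi^3=0$ and, for $\gamma<1$, $\int_{\mathbb R}\varphi^2/s=0$. Taking imaginary parts,
$$4\int(\operatorname{Re}\varphi)^2d\mu=\int|\varphi|^2d\mu,\qquad\int s^{-1}\operatorname{Re}\varphi\,d\mu=0 .$$
Hence $\mathcal F=\int|\tilde\varphi|^2d\mu=\gamma^2\int|\varphi|^2d\mu+(1-\gamma)^2\int s^{-2}d\mu$. Bounded convergence gives the second claim. ∎

Split the indices $1,\dots,p$ into consecutive blocks of sizes $p\mu(J_a)+O(1)$, matched to the intervals. Let $\Sigma$ be the covariance on $\mathbb R^{n+p}$ under which:

- the pairs of coordinates in block $a$ are independent $N(0,\Sigma_a)$;
- the remaining $n-p$ coordinates are independent $N(0,1/\Phi_0)$.

Then $(2n)^{-1}\log\det(\Sigma^{-1}+g)\to\Lambda_K(g)$. By Lemma 1, the normalized blockwise Gram matrices of $(\xi,\eta)$ have the same limits as those of a $N(0,\Sigma)$ vector.

If $\det L=-1$, we reverse a uniformly chosen column of $L$, and likewise for $R$. This does not affect the limits, and now $(L,R)\in SO(n)\times SO(p)$. By invariance, given $x$ and $(\xi,\eta)$, the pair $(L,R)$ is uniform subject to $L\bar\xi=\bar u$ and $R\bar\eta=\bar v$.

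### 5.2 A Gaussian surrogate

In the *frame model*, draw $(\xi,\eta)\sim N(0,\Sigma)$ independently of $x$, and draw $(L,R)$ uniformly subject to the same constraints. The data are $L$, $R$ and side information.

Let $\ell$ be the density of $(\bar\xi,\bar\eta)$ relative to uniform measure on the two spheres. The likelihood of $(L,R)$ relative to Haar measure is then $\ell(L^\top\bar u,R^\top\bar v)$.

We allow any *admissible* prior. This means independent coordinates with second moment one, each the sum of a uniformly bounded variable and an independent centered Gaussian, possibly zero. The prior is *smooth* if these Gaussians have variance at least a fixed $\varepsilon>0$.

In this subsection $b$ denotes any collection of independent Gaussian observations of single coordinates, at most two per coordinate and of bounded strength. The data have density
$$q(L,R,b)=q(b)\,e^{\Xi},\qquad\Xi=\log\mathbb E\big[\ell(L^\top\bar u,R^\top\bar v)\mid b\big].$$
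Constants may depend on $K$. They depend on $\varepsilon$ only where smoothness is assumed.

**Lemma 3.**

1. *$\log\ell$ is $Cn$-Lipschitz, and $\mathbb E\log\ell(\bar\xi,\bar\eta)=n\Lambda_K(0)+o(n)$.*
2. *$\Xi$ is $Cn$-Lipschitz in $(L,R)$ for the operator norm, and $C\sqrt n$-Lipschitz in $b$.*
3. *For a smooth prior, $\operatorname{Var}(\log q)=O(n)$ in the frame model.*

*Proof.* (1) For unit vectors $a,a'$ and independent $S\sim\chi_n$, $S'\sim\chi_p$,
$$\ell(a,a')=\det\Sigma^{-1/2}\ \mathbb E\exp\{-\tfrac12\omega^\top(\Sigma^{-1}-I)\omega\},\qquad\omega=(Sa,S'a').$$
Under the tilted law of $(S,S')$, scaling gives $\mathbb E\,\omega^\top\Sigma^{-1}\omega=n+p$. Differentiating in $(a,a')$ now gives the Lipschitz bound. Jensen's inequality gives the lower bound on $\mathbb E\log\ell$. The upper bound follows by data processing from $\mathrm{KL}(N(0,\Sigma)\|N(0,I))=n\Lambda_K(0)+o(n)$.

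(2) The first claim follows from (1). For the second, $|\nabla_b\Xi|$ is at most a constant times the distance between $\mathbb E[x|b]$ and $\mathbb E[x|L,R,b]$.

Given $b$, the coordinates are independent. Each is a mixture of Gaussians with a common bounded variance and with centers in an interval of bounded length. So this law is uniformly sub-Gaussian. By (1), the full posterior has relative entropy at most $Cn$ with respect to it. The entropy inequality bounds the distance between the means by $C\sqrt n$.

(3) The term $\log q(b)$ is a sum of independent variables of bounded variance. Given $(x,b,\xi,\eta)$, the frames are uniform on a coset of $SO(n-1)\times SO(p-1)$. This coset has Poincaré constant $C/n$ [21], so the conditional variance of $\Xi$ is $O(n)$.

The conditional mean of $\Xi$ is $Cn$-Lipschitz in $(\bar u,\bar v,\bar\xi,\bar\eta)$, since moving one of these vectors amounts to a planar rotation. It is $C\sqrt n$-Lipschitz in $b$. A compactly supported law convolved with a Gaussian satisfies a Poincaré inequality [20]. Tensorizing, and using $\mathbb E|u|^{-2}=O(1/n)$ and its analogues, gives variance $O(n)$. ∎

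**Lemma 4.** *Consider two experiments with the same side information channels, and with admissible priors coupled so that $\mathbb E|x-x'|^2\le\delta^2n$. The first is a frame model or the model (1.1), and the second is a frame model. Let $q$ be the frame density for any admissible prior. The experiments can be coupled so that the two values of $\log q$ differ by at most $(C\delta+o(1))n$ in $L^1$. The two values of $\log\ell$ differ by $o(n)$.*

*If both are frame models, their mutual informations differ by at most $(C\delta+o(1))n$.*

*Proof.* Use the same noise in the side information. Both $\ell$ and $q$ are invariant under rotations within the blocks of $\Sigma$, applied simultaneously to the two sides. Since the blockwise Gram matrices have the same limits, such a rotation brings $(\bar\xi,\bar\eta)$ within $o(1)$ of $(\bar\xi',\bar\eta')$.

Planar rotations of the frames then align these vectors exactly, and send $(\bar u,\bar v)$ to $(\bar u',\bar v')$. The resulting frames are uniform on the required coset, and have moved by $C\delta+o(1)$ in expected operator norm. Apply Lemma 3, together with $|\nabla\log q(b)|\le C(\sqrt n+|b|)$.

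The mutual information in a frame model is $-\mathbb E\log q$ plus a constant independent of the prior. By Gibbs' inequality and the coupling,
$$-\mathbb E\log q\le-\mathbb E\log q'\le-\mathbb E'\log q'+(C\delta+o(1))n .$$
The reverse inequality is symmetric. ∎

### 5.3 Changing one coordinate

**Lemma 5.** *Let $w\in\mathbb R^d$, $d\le n$, have an admissible prior. Observe data $\mathcal D$ and $z_c=\sqrt c\,w+N(0,I)$, with independent noise. Let $m_c$ and $C_c$ be the posterior mean and covariance. Suppose that for $c$ near $g>0$:*

- *$n^{-1}I(w;z_c\mid\mathcal D)\to J(c)$, where $J$ is differentiable at $g$;*
- *the log density of $(\mathcal D,z_c)$, minus a function of $\mathcal D$ not depending on $c$, is within $o(n)$ of its mean in $L^1$.*

*Then $\mathbb E\|C_g\|_F=o(n)$, and $(d-|m_g|^2)/n\to2J'(g)$ in $L^1$.*

*Proof.* Realize $\sqrt c\,z_c$ as $cw$ plus a Brownian motion. The standard filtering identities give three facts.

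- $m_c$ is a martingale, with $\frac d{dc}\mathbb E|m_c|^2=\mathbb E\|C_c\|_F^2$.
- $2\,\partial_cI(w;z_c\mid\mathcal D)=d-\mathbb E|m_c|^2$.
- The log density of $z_c$ given $\mathcal D$, relative to $N(0,I)$, equals $\frac12\int_0^c|m_s|^2ds$ plus a martingale of $L^2$ norm $O(\sqrt n)$.

By concavity, $(d-\mathbb E|m_g|^2)/n\to2J'(g)$. Moreover $\Delta:=\limsup_n n^{-1}\mathbb E|m_{g+\delta}-m_g|^2$ tends to zero as $\delta\to0$.

The third fact and the second hypothesis show that $(n\delta)^{-1}\int_g^{g+\delta}|m_s|^2ds$ concentrates. In $L^1$ it differs from $|m_g|^2/n$ by at most $2\sqrt\Delta+o(1)$. This proves the second conclusion.

Some $s\in(g,g+\delta)$ has $\mathbb E\|C_s\|_F^2\le n/\delta$. The matrix $C_g$ is the conditional mean of $C_s$ plus the conditional covariance of $m_s$. Therefore $\mathbb E\|C_g\|_F\le\sqrt{n/\delta}+n\Delta+o(n)$. ∎

For $0<\varepsilon<1$, let $\pi^\varepsilon$ be the law of $\sqrt{1-\varepsilon}\,X+\sqrt\varepsilon\,N(0,1)$ with $X\sim\pi$. Until Proposition 2, write $\pi=\pi_1^\varepsilon$ and $A=A_\pi$. For $r\in[0,\infty]$ put
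$$H(g,\tau)=I_\pi(r)-\tfrac12\log(1+r+g),\qquad\tau=(1+r+g)^{-1}.$$
This function is continuous, with $H(g,0)=-\mathrm{KL}(\pi\|N(0,1))$.

**Lemma 6.** *The function $H(g,\cdot)$ has a unique maximizer $\tau_*(g)$, and $\tau_*(0)=1$. The function $A$ is $C^1$, with $A'=-\tau_*/2$, and is constant for $g\ge1/\varepsilon$.*

*Proof.* The derivative in $r$ has the sign of $1+g-\kappa(r)$, where $\kappa(r)=1/\operatorname{mmse}_\pi(r)-r$. The derivative of the MMSE is minus the mean square of the posterior variance [17]. That variance is nonconstant for $r>0$, because $\pi$ is not Gaussian. Hence $\kappa$ is strictly increasing.

Also $\kappa(0)\ge1$. Revealing $X$ shows that $\operatorname{mmse}_\pi(r)\ge\varepsilon/(1+\varepsilon r)$, so $\kappa\le1/\varepsilon$. The claims follow from the envelope theorem on the compact set $r\in[0,\infty]$. ∎

Fix a smooth prior and side information for $v$. Define frame model $(k,g)$ as follows.

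- The first $k$ coordinates of $u$ have law $\pi$.
- The other $d=n-k$ coordinates form a standard Gaussian vector $w$.
- Besides $(L,R,b)$, we observe $z=\sqrt g\,w+N(0,I)$.

Let $I(k,g)$ be the mutual information between $x$ and these data.

**Lemma 7.** *Suppose $k/n\to t<1$ and $I(k,\cdot)/n\to G$, with $G$ differentiable at $g>0$. Put $\tau=2G'(g)/(1-t)$. Then*
$$I(k+1,g)-I(k,g)\to H(g,\tau).$$
*The increments are uniformly bounded for bounded $g$ and $d\ge\delta n$.*

*Proof.* **The posterior of one coordinate.** By Lemmas 3 and 5, the posterior mean $m$ and covariance $C$ of $w$ satisfy $1-|m|^2/d\to\tau$ and $\|C\|_F=o(n)$ in probability. A posterior sample has the prior law marginally, so its squared norm is $d+o(n)$. Two independent centered posterior samples $\zeta,\zeta'$ therefore satisfy
$$|\zeta|^2/d\to\tau,\qquad\zeta\cdot\zeta'/d\to0 .$$

The model is invariant under rotations of $w$. So the posterior of $w_1$ is distributed as that of $e\cdot w$, with $e$ an independent uniform unit vector. Expanding the square and averaging over $e$, as in [23], shows that the posterior mean of $\exp(i\lambda e\cdot\zeta)$ tends to $\exp(-\lambda^2\tau/2)$ in $L^2$. Thus the posterior of $w_1$ is asymptotically Gaussian with variance $\tau$.

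Let $\varpi$ be the posterior of $w_1$ when $z_1$ is withheld. These random measures are tight, because $\mathbb E\varpi=N(0,1)$. The full posterior is a continuous function of $(\varpi,z_1)$: multiply by a bounded Gaussian likelihood and normalize.

Every subsequential limit of $\varpi$ is therefore Gaussian, with variance $(1+r)^{-1}$ where $1+r=1/\tau-g$. It is a point mass if $\tau=0$. The identity $\mathbb E\varpi=N(0,1)$ forces $r\ge0$ and determines the law of its mean. So $\varpi$ converges in law to the posterior of a standard Gaussian variable in a scalar channel of strength $r$.

**Changing the prior.** Give $w_1$ the law $\pi$, keeping $z_1$. This tilts the joint law by $\lambda(w_1)$, where $\lambda=d\pi/dN(0,1)$ is continuous and has Gaussian decay. The data density $q$ is multiplied by $Q$, the posterior mean of $\lambda(w_1)$. The information changes by exactly
$$-\mathbb E[Q\log Q]-\mathbb E[(\lambda(w_1)-1)\log q].\tag{5.1}$$
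By the preceding step, the first term tends to $I_\pi(r+g)-\frac12\log(1+r+g)$.

For the second term, rotation invariance makes $\mathbb E[\log q\mid w]$ a function of $|w|^2$. The map $F(w_1^2)\mapsto\mathbb E[F(w_1^2)\mid|w|^2]$ is diagonal in the Laguerre bases. Its squared singular value in degree $j$ is $(\frac12)_j/(\frac d2)_j$ [22].

Since $\pi$ has second moment one, $\lambda-1$ is orthogonal to $1$ and $w_1^2$. Only degrees $j\ge2$ remain, and so
$$\big\|\mathbb E[\lambda(w_1)-1\mid|w|^2]\big\|_2\le\sqrt3\,\|\lambda\|_2/d .$$
By Lemma 3(3), the second term of (5.1) is $O(\sqrt n/d)$.

**Discarding $z_1$.** This produces model $(k+1,g)$. The information lost is
$$\mathbb E\big[\varpi(\lambda)\,I_{\lambda\varpi/\varpi(\lambda)}(g)\big].$$
The integrand is a bounded continuous function of $\varpi$, by the decay of $\lambda$. So the loss converges to its scalar-channel value $I_\pi(r+g)-I_\pi(r)$.

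Subtracting this loss gives $H(g,\tau)$. All three terms are bounded as claimed. ∎

### 5.4 Solving the surrogate

**Lemma 8.** *If $I(0,g)/n\to G_0(g)$ for every $g\ge0$, then $I(n,0)/n\to\inf_{g\ge0}\{G_0(g)+A(g)\}$.*

*Proof.* By Lemma 4, along a subsequence, $I(\lfloor tn\rfloor,g)/n$ converges locally uniformly to a continuous function $G(t,g)$. It is concave and nondecreasing in $g$, and $G(1,g)$ does not depend on $g$. Put $\tau(t,g)=2\partial_gG/(1-t)$ where this derivative exists.

By Lemma 7 and bounded convergence, for almost every $g$ the function $G(\cdot,g)$ is an integral of $H(g,\tau(t,g))$. Define
$$W(t,g)=G(t,g)+(1-t)A(g),\qquad M(t)=\inf_{g\ge0}W(t,g).$$
By Lemma 6, the infimum is attained in $[0,1/\varepsilon]$. Since $\partial_tW=H-A\le0$, the function $M$ is nonincreasing. It remains to show that $M$ does not decrease.

Let $g_0$ minimize $W(t_0,\cdot)$, with $t_0<1$. We claim that $\tau(t,g)\to\tau_*(g_0)$ as $(t,g)\to(t_0,g_0)$.

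- If $g_0>0$, concavity of $G$ and differentiability of $A$ force $G(t_0,\cdot)$ to be differentiable at $g_0$, with $\tau=\tau_*(g_0)$. Derivatives of converging concave functions converge at such a point.
- If $g_0=0$, the right derivative of $G(t_0,\cdot)$ is at least $(1-t_0)\tau_*(0)/2$. Concavity gives $\liminf\tau\ge1$, and always $\tau\le1$.

By compactness, for every $\delta>0$ there is $\alpha>0$ with the following property. For $t\le1-\delta$ and $g\le1/\varepsilon$,
$$W(t,g)\le M(t)+\alpha\quad\Longrightarrow\quad H(g,\tau(t,g))\ge A(g)-\delta .$$

Let $C$ bound $|H-A|$, and take a time step of length at most $\alpha/(4C)$. For almost every $g$ with $W(t,g)\le M(t)+\alpha/2$, the value of $W$ decreases at rate at most $\delta$ throughout the step. For the other $g$, it stays above $M(t)$. Iterating gives $M(1-\delta)\ge M(0)-\delta$.

Hence $G(1,0)=M(1)=M(0)$. The value does not depend on the subsequence. ∎

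Let $\mathcal I_{K,\varepsilon}$ denote (2.1) with $\Lambda_K$ and the priors $\pi_j^\varepsilon$. Let $\mathcal I_K$ denote the same expression with the original priors.

**Proposition 2.** *With priors $\pi_j^\varepsilon$, the information per row in the frame model tends to $\mathcal I_{K,\varepsilon}(h)$. Moreover $\mathcal I_{K,\varepsilon}\to\mathcal I_K$ as $\varepsilon\to0$.*

*Proof.* First give both sides Gaussian priors, with additional side information of strengths $g=(g_1,g_2)$. The frames are then marginally Haar, and carry information $\mathbb E\log\ell=n\Lambda_K(0)+o(n)$.

Given the frames, $(L^\top u,R^\top v)$ is within $o(\sqrt n)$ of $N(0,\Sigma)$ in Wasserstein-2 distance. For inputs with second moment $O(n)$, the information in a Gaussian channel is $C\sqrt n$-Lipschitz for that distance [18]. So the total information is $n\Lambda_K(g+h)+o(n)$.

Apply Lemma 8 to the side $v$, for each fixed $g_1$. This side has $p$ coordinates, so $A$ acquires the factor $\gamma$. Then apply it to the side $u$. This proves the first claim.

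For the second, use (2.2). The function $(\varepsilon,g)\mapsto B_{\pi^\varepsilon}(g)$ is a supremum of continuous functions, so $\liminf\mathcal I_{K,\varepsilon}\ge\mathcal I_K$. Conversely,
$$I_{\pi^\varepsilon}(r)=I_\pi\Big(\frac{(1-\varepsilon)r}{1+\varepsilon r}\Big)+\tfrac12\log(1+\varepsilon r).$$
It follows that $B_{\pi^\varepsilon}(g_\varepsilon)\le B_\pi(g)$, where $\frac1{1+g_\varepsilon}=\varepsilon+\frac{1-\varepsilon}{1+g}$. Since $g_\varepsilon\to g$, the reverse inequality follows. ∎

### 5.5 The surrogate loses no information

Let $f_0$ be the density of $Y$ when $(\bar u,\bar v)$ is uniform and independent of $\theta_n$. Let $I^\circ$ be the mutual information between the signal matrix and $Y$ in that model.

**Lemma 9.** *Under Assumption 4, $\limsup I^\circ/n\le\Lambda(0)$.*

*Proof.* **The strength carries little information.** Given the two directions, $\theta_n$ shifts a single entry of $Z$ in suitable bases. That entry has bounded second moment and conditional Fisher information $O(n)$. The Gaussian maximum entropy bound and Stam's inequality give $I(\theta_n;Y)=O(\log n)$. We may therefore reveal $\theta_n$.

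**The posterior is nearly Gaussian.** Generate the directions from a standard Gaussian $x=(u,v)$. Let $s$ be the gradient of its log posterior density. Its first block is
$$-u+n\theta_n|u|^{-1}(I-\bar u\bar u^\top)\rho(Z)\bar v ,$$
and its second block is analogous. The two displayed terms are orthogonal, and $Z$ is independent of $x$. Hence
$$\mathbb E|s|^2\le n+p+(2+o(1))\,n\theta^2p^{-1}\mathbb E\|\rho\|_F^2\le n\mathcal T+o(n).$$

Let $P$ be the operator $\Sigma^{-1}$ expressed in the observed frames. Integration by parts gives $\mathbb E[s\cdot Px]=-\operatorname{tr}P$. Lemma 1 gives $\mathbb E|Px|^2=n\mathcal T_K+o(n)$ and $\mathbb E\,x^\top Px=n+p+o(n)$. Therefore
$$\mathbb E|s+Px|^2\le n(\mathcal T-\mathcal T_K)+o(n).$$

For $\delta>0$, the logarithmic Sobolev inequality for $N(0,(P+\delta)^{-1})$ bounds the expected relative entropy of the posterior with respect to that law by
$$\frac1{2\delta}\mathbb E|s+(P+\delta)x|^2\le\frac n\delta(\mathcal T-\mathcal T_K)+2\delta n+o(n).$$
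Changing the reference law to $N(0,I)$ adds at most $n\Lambda_K(\delta,\delta)+o(n)$. Thus
$$\limsup I^\circ/n\le\Lambda_K(\delta,\delta)+(\mathcal T-\mathcal T_K)/\delta+2\delta .$$
Refine the partition using Lemma 2, and then let $\delta\to0$. ∎

**Proof of Theorem 1.** Write $I_n=I(x;Y,b)$, and let $\phi(b|x)$ be the Gaussian likelihood of $b$. Let $q$ and $q_\varepsilon$ be the frame densities for the original and smoothed priors. All expectations below refer to (1.1).

For the lower bound, use the frame posterior in the variational bound for mutual information:
$$I_n\ge\mathbb E\log\frac{\ell(L^\top\bar u,R^\top\bar v)\,\phi(b|x)}{q(L,R,b)} .$$
By Lemma 4 and Proposition 2, the right side is at least $n\mathcal I_{K,\varepsilon}(h)-C\sqrt\varepsilon\,n-o(n)$.

For the upper bound, note that the frames are Haar under $f_0$. So $f_0(Y)q_\varepsilon(L,R,b)$, with the same randomized choice of frames given $Y$, defines a probability law. Let $\mathcal K\ge0$ be the relative entropy of the true law with respect to it. By invariance, $\mathbb E\log[f(Z)/f_0(Y)]=I^\circ$. Hence
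$$I_n+\mathcal K=I^\circ+\mathbb E\log\phi(b|x)-\mathbb E\log q_\varepsilon(L,R,b).$$
Lemmas 3, 4 and 9 and Proposition 2 give
$$I_n+\mathcal K\le n\big[\mathcal I_{K,\varepsilon}(h)+\Lambda(0)-\Lambda_K(0)+C\sqrt\varepsilon\big]+o(n).\tag{5.2}$$
In both bounds, let $n\to\infty$, then $\varepsilon\to0$, and finally refine the partition. Lemma 2 completes the proof. ∎

**Proof of Theorem 2.** The I-MMSE identity and concavity show that the per-entry errors for $u$ and $v$ tend to $2\partial_1\mathcal I$ and $2\gamma^{-1}\partial_2\mathcal I$. For a minimizer $g$, the objective (2.2), as a function of $h$, touches $\mathcal I$ from above. So these derivatives equal $E_1(g+h)$ and $E_2(g+h)$.

Comparing (5.2) with the lower bound gives
$$\mathcal K\le n[\Lambda(0)-\Lambda_K(0)+C\sqrt\varepsilon]+o(n).$$
The expected absolute value of a log likelihood ratio is at most its mean plus two. The log density of $(Y,b)$ is therefore within $\mathcal K+2$ of $\log f_0(Y)+\log q_\varepsilon$ in $L^1$. By Lemmas 3 and 4, $\log q_\varepsilon$ is within $(C\sqrt\varepsilon+o(1))n$ of a constant.

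These errors can be made arbitrarily small multiples of $n$. So Lemma 5 applies to $u$ and to $v$ in the model (1.1). It gives
$$|m_u|^2/n\to1-E_1,\qquad|m_v|^2/p\to1-E_2,$$
and both posterior covariances have Frobenius norm $o(n)$.

Now $\mathbb E[uv^\top|Y,b]=m_um_v^\top+C_{uv}$, and $\|C_{uv}\|_F^2\le\|C_{uu}\|_F\|C_{vv}\|_F$. Since the priors are bounded, part 1 follows.

For part 2, compactness and lower semicontinuity show that minimizers converge to $g^*$ as $h\to0$. The functions $E_j$ are continuous on $[0,\infty]^2$, because $\Phi^{-1}$ is integrable. Finally, side information cannot increase the MMSE. ∎

### 5.6 Proof of Proposition 1

In both cases, integration by parts gives $\mathbb E\|\rho\|_F^2=n^{-1}\mathbb E\operatorname{div}\rho$. Consider an equivariant map that replaces the singular values $s_i$ by $t_i(s)$. Its divergence is [25]
$$\sum_i\partial_it_i+(n-p)\sum_i\frac{t_i}{s_i}+\sum_{i<j}\Big(\frac{t_i-t_j}{s_i-s_j}+\frac{t_i+t_j}{s_i+s_j}\Big).\tag{5.3}$$

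**Case 1.** The score has $t_i=\psi(s_i)$, where $\psi(s)=sV'(s^2)$. Pass to the limit in (5.3), using the moment bounds on $\|Z\|$. This gives $\int\psi^2d\mu=\int\psi\beta\,d\mu$. By Cauchy–Schwarz, $\lim p^{-1}\mathbb E\|\rho\|_F^2=\int\psi^2d\mu\le\mathcal F$.

**Case 2.** Here $\sigma^2\rho=Z-\mathbb E[Z_0|Z]$. The conditional mean is the gradient of a convex invariant function, so every term of (5.3) for that map is nonnegative.

Discard the first sum. Then replace each reciprocal $1/a$ by $k(a)=a/(a^2+\delta^2)$, which can only decrease each term. The divergence of the conditional mean is thus at least $n\sum_it_i\beta_i$, where
$$n\beta_i=(n-p)k(s_i)+\sum_{j\ne i}\big[k(s_i-s_j)+k(s_i+s_j)\big].$$
Write $\rho_i=(s_i-t_i)/\sigma^2$. We obtain
$$\frac{\mathbb E\|\rho\|_F^2}p\le\frac1{\sigma^2}\Big(1-\frac1p\mathbb E\sum_is_i\beta_i\Big)+\frac1p\mathbb E\sum_i\rho_i\beta_i .$$
Let $n\to\infty$ and then $\delta\to0$. Since $\mu$ has no atoms, the first term vanishes. By continuity of $\varphi$ up to the real axis, $p^{-1}\mathbb E\sum_i\beta_i^2\to\mathcal F$. Cauchy–Schwarz applied to the second term gives Assumption 4. ∎
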